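# Small-$x$ Helicity Evolution at Finite $N_c$ and $N_f$: Analytic Solution and the Four-Loop $\overline{\rm MS}$ Splitting Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

The shock-wave evolution equations for helicity at small $x$ have been solved analytically at large $N_c$ and at large $N_c\&N_f$. For unexplained reasons, the solutions disagree with the resummation of Bartels, Ermolaev and Ryskin (BER) starting at four loops. We show that the equations omit a double-logarithmic region, in which an eikonal gluon is followed by an emission of shorter lifetime but larger longitudinal momentum. We restore this region, show that the linear evolution closes for any $N_c$ and $N_f$, and solve the new equations analytically. The disagreement disappears to all orders. The exact four-loop non-singlet splitting function confirms the correction.

Continuing the equations to $4+2\epsilon$ dimensions, we then obtain an all-order recursion for the leading small-$x$ logarithms of the polarized splitting functions in the $\overline{\rm MS}$ scheme, which neither earlier approach provides. It reproduces all four three-loop singlet coefficients without matching, and it predicts all four at four loops.

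## 1. Introduction

The quark and gluon spin terms of the proton spin sum rule are integrals of the helicity distributions $\Delta\Sigma(x,Q^2)$ and $\Delta G(x,Q^2)$ down to $x=0$. The unmeasured part of these integrals must come from theory, which at small $x$ means summing powers of $\alpha_s\ln^2(1/x)$. This is the double-logarithmic approximation (DLA).

BER [6] performed the resummation with the infrared evolution equations of Kirschner and Lipatov [7], and Blümlein and Vogt [8] extracted splitting functions from it. A second approach evolves polarized dipoles scattering on a shock wave [3–5]. Its equations were solved by Borden and Kovchegov [2], and those solutions are the main result of the dissertation [1]. With $\bar\alpha_s=\alpha_sN_c/2\pi$, the pure-glue anomalous dimensions are

$$
\text{Refs. [1,2]:}\quad \frac\omega2\left[1-\sqrt{1-\frac{16\bar\alpha_s}{\omega^2}\sqrt{1-\frac{4\bar\alpha_s}{\omega^2}}}\right]=\frac{4\bar\alpha_s}{\omega}+\frac{8\bar\alpha_s^2}{\omega^3}+\frac{56\bar\alpha_s^3}{\omega^5}+\frac{496\bar\alpha_s^4}{\omega^7}+\dots \tag{1}
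$$

$$
\text{BER:}\quad \frac\omega2\left[1-\sqrt{1-\frac{16\bar\alpha_s}{\omega^2}\,\frac{\omega^2-3\bar\alpha_s}{\omega^2-\bar\alpha_s}}\right]=\frac{4\bar\alpha_s}{\omega}+\frac{8\bar\alpha_s^2}{\omega^3}+\frac{56\bar\alpha_s^3}{\omega^5}+\frac{504\bar\alpha_s^4}{\omega^7}+\dots \tag{2}
$$

Three problems remain.

1. The difference between (1) and (2) is unexplained [10]. Appendix A of [1] suggests that BER may have missed some diagrams.
2. The dipole equations have been closed only at large $N_c$ or large $N_c\&N_f$.
3. Neither approach gives the off-diagonal three-loop $\overline{\rm MS}$ splitting functions of [9]. The mismatch is a scheme effect [9]. The scheme transformation in [5] was obtained by matching to the three-loop answer, so it does not determine four loops.

We address all three. The polarized emission kernels are taken from [3–5], as collected in Secs. 3.2.3 and 5.2–5.4 of [1]. As there, the coupling is fixed and the unpolarized $S$-matrix is set to one. The four-dimensional anomalous dimension we obtain is that of BER. What is new is the missing contribution, the finite-$N_c$ dipole equations and their solution, and the $\overline{\rm MS}$ results.

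Several tools come from unpolarized evolution. Ordering in lifetime was developed in [13]. Our closure argument parallels the reduction of the Wilson-line hierarchy to the BFKL equation [14]. The extraction of $\overline{\rm MS}$ quantities from a $d$-dimensional resummation follows the idea of [15,16].

Section 2 recalls the existing equations and Sec. 3 corrects them. Section 4 extends them to finite $N_c$, and Sec. 5 solves them. Section 6 contains comparisons and Sec. 7 the $\overline{\rm MS}$ results. We conclude in Sec. 8.

## 2. Large-$N_c\&N_f$ Equations

The evolution involves four objects. The type-1 amplitudes $Q$ and $G=G^{\rm adj}/4$ describe a polarized quark and gluon line; $G$ is called $\widetilde G$ in [1]. The type-2 amplitude $G_2$ and the transition amplitude $\widetilde Q$ give the helicity distributions,

$$
\Delta\Sigma=\frac{N_f}{\alpha_s\pi^2}\,\widetilde Q,\qquad \Delta G=\frac{2N_c}{\alpha_s\pi^2}\,G_2 . \tag{3}
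$$

We write a neighbor amplitude with arguments $(x_{10}^2,x_{21}^2,zs)$ as $A(r;\eta,\tau)$, using the same letter as for the ordinary amplitude. Here

$$
r=\sqrt{\bar\alpha_s}\ln\frac1{x_{10}^2\Lambda^2},\qquad \eta=\sqrt{\bar\alpha_s}\ln\frac{zs}{\Lambda^2},\qquad \tau=\sqrt{\bar\alpha_s}\ln(zs\,x_{21}^2).
$$

Thus $r$ measures the dipole size, while $\eta$ and $\tau$ bound the momentum and lifetime of the next emission. We always have $u\equiv\eta-\tau-r\ge0$, and the ordinary amplitude is the value at $u=0$. In (3), $r=\sqrt{\bar\alpha_s}\ln(Q^2/\Lambda^2)$ and $\tau=\sqrt{\bar\alpha_s}\ln(1/x)$.

An emission at $(\eta',\tau')$ has size variable $r'=\eta'-\tau'$. Emissions smaller and larger than the dipole fill the regions

$$
\int_{\rm UV}=\int_0^\tau\! d\tau'\!\int_{\tau'+r}^{\eta}\!d\eta',\qquad \int_{\rm IR}=\int_0^\tau\! d\tau'\!\int_{\tau'}^{\tau'+r}\!d\eta' .
$$

In integrands we abbreviate $A'=A(r';\eta',\tau')$ and $\hat A=A(r;\eta',\tau')$. With $n=N_f/N_c$, the equations of Sec. 5.6 of [1] are

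$$
\begin{aligned}
Q&=Q^{(0)}+\mathcal E_{\rm old}[Q]+\int_{\rm UV}\Big\{2(\hat G+G'+\hat G_2+G_2')+\tfrac12(Q'+2G_2')\Big\}+\tfrac12\int_{\rm IR}(Q'+2G_2'),\\
G&=G^{(0)}+\mathcal E_{\rm old}[G]+\int_{\rm UV}\Big\{2(\hat G+G'+\hat G_2+G_2')-\tfrac n4(\hat Q+2\hat G_2)-\tfrac n2\widetilde Q'\Big\}-\tfrac n4\int_{\rm IR}(Q'+2G_2'),\\
G_2&=G_2^{(0)}+2\int_{\rm IR}(G'+2G_2'),\qquad
\widetilde Q=\widetilde Q^{(0)}-\int_{\rm IR}(Q'+2G_2').
\end{aligned}\tag{4}
$$

We have separated the real and virtual eikonal gluons, which give

$$
\mathcal E_{\rm old}[A]=\int_{\rm UV}\big[A(r';\eta',\tau')-A(r;\eta',\tau')\big]. \tag{5}
$$

In the equations for $G_2$ and $\widetilde Q$, the eikonal terms have canceled against UV polarized emissions.

## 3. A Problem with the Eikonal Terms

After a polarized emission the helicity is carried by the new parton, so the next polarized emission must be softer than that parton. After an eikonal emission the helicity stays on the original line, which keeps its momentum. Equation (5) nevertheless lowers the momentum bound from $\eta$ to $\eta'$.

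The virtual term shows that this is wrong. Iterated alone at $u=0$, it gives $J_1(2\tau)/\tau=1-\tau^2/2+\tau^4/12-\dots$. The probability of emitting no gluon into a logarithmic region of area $\tau^2/2$ is instead $e^{-\tau^2/2}=1-\tau^2/2+\tau^4/8-\dots$.

### 3.1 The Missing Region

Let the polarized line 1, with momentum fraction $z$, emit an eikonal gluon 2 and another parton 3, with $z_2,z_3\ll z$. Their light-cone energies are $E_i\propto k_{i\perp}^2/z_i$, and the recoil energy is negligible. Let $V_i$ be the vertices, including color. In light-cone perturbation theory the two orders of emission give

$$
\frac{V_3V_2}{(E_2+E_3)E_2}+\frac{V_2V_3}{(E_2+E_3)E_3}\simeq\frac{V_3}{E_3}\,\frac{V_2}{E_2}\qquad\text{for }E_3\gg E_2 . \tag{6}
$$

This factorization places no condition on $z_3/z_2$. In particular it holds for

$$
z_2\ll z_3\ll z,\qquad z_3x_{31}^2\ll z_2x_{21}^2, \tag{7}
$$

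a region that (5) excludes.

No other diagram competes in (7), where $k_{3\perp}\gg k_{2\perp}$. Emitting 2 from 3 replaces the denominator $E_2$ by $E_3$ and the vertex factor $\mathbf k_2/z_2$ by $\mathbf k_2/z_2-\mathbf k_3/z_3$. Its relative size is therefore at most of order $\max(E_2/E_3,\,k_{2\perp}/k_{3\perp})$. The instantaneous diagrams also lack the small denominator $E_2$.

Region (7) thus contributes the product of the usual one-step kernels. Normalization of the wave function supplies the virtual term with the same limits.

Real and virtual gluons 2 leave dipoles of different sizes, $x_{21}$ and $x_{10}$. Their contributions do not cancel if a later emission has a size between the two. The region is harmless in unpolarized evolution, where $x_{31}\ll x_{21}$ yields no transverse logarithm. In helicity evolution it does yield one.

### 3.2 The Corrected Step

We now order all emissions by lifetime and let $\eta$ always refer to the polarized line. Two points must be checked to see that $(r;\eta,\tau)$ still suffices. Let $t$ be the current lifetime bound, measured in the units of $zx^2$.

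First, a spectator may emit a gluon harder than line 1. Such a gluon has squared size below $t/z$. In the logarithmic region every other parton lies at squared distance $\gtrsim t/z$ from line 1. Indeed, older partons are at least as far away as the size of the emission that created line 1, and later gluons softer than $z$ have lifetimes above $t$. The hard gluon therefore changes no logarithmic distance to line 1, and its real and virtual terms cancel.

Second, a spectator 0 may be too soft to absorb the next parton 2. Since 0 is longer-lived, we then have $x_{21}\ll x_{10}$. In this limit the logarithm comes from emission and absorption by line 1 alone. The only sufficiently singular spectator terms in the kernels of [4] are

$$
-\frac{\epsilon^{ij}x_{20}^j}{x_{20}^2x_{21}^2}-\frac{2(\mathbf x_{20}\times\mathbf x_{21})\,x_{21}^i}{x_{20}^2x_{21}^4},
$$

and their sum averages to zero over the direction of $\mathbf x_{21}$.

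The polarized terms are therefore unchanged, and (5) is replaced by

$$
\boxed{\;\mathcal E[A]=\int_{\rm UV}\big[A(r';\eta,\tau')-A(r;\eta,\tau')\big].\;} \tag{8}
$$

Its virtual part exponentiates.

The canceling UV terms in the $G_2$ equation become $\int_{\rm UV}[G_2(r;\eta',\tau')-G_2(r;\eta,\tau')]$. The same happens at each of the two ends of $\widetilde Q$. We take $G_2^{(0)}$ and $\widetilde Q^{(0)}$ to depend only on $r$. Since $\int_{\rm IR}$ is independent of $\eta$, both amplitudes are then independent of $\eta$, and these UV terms still vanish.

## 4. Evolution at Finite $N_c$ and $N_f$

### 4.1 Color Structure

The partons with lifetime above $t$ form a color singlet, $\sum_jT_j=0$. All shorter-lived radiation, together with the target, acts as an operator on their color space. We will show that the helicity-dependent part of this operator has the form

$$
\mathcal O_1=-\frac1{C_1}\sum_{j\ne1}T_1\!\cdot\!T_j\,A_{1j}\qquad\text{or}\qquad \mathcal O_{12}\propto\bar\Theta_{1\alpha}\Theta_2^\alpha\,\widetilde Q_{12}. \tag{9}
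$$

The first form applies when line 1, with Casimir $C_1$, is polarized. There $A_{1j}$ is the corresponding dipole amplitude at separation $\mathbf x_{1j}$. The second form applies when lines 1 and 2 both change between quark and gluon. The matrix $\Theta^\alpha$ describes this change by the exchange of a quark of color $\alpha$.

Two-parton exchange with a dilute target has the form (9). A constant is included, because $\sum_{j\ne1}T_1\cdot T_j=-C_1$. It remains to check that each of the five kinds of step preserves (9). We work in the charge-conjugation-even sector, where quark and antiquark amplitudes are equal, and use

$$
f^{abc}T^bT^c=\tfrac i2N_cT^a,\qquad (T^a)_{cd}=-if^{acd}\ \text{ for a gluon}.
$$

**(i) Polarized gluon.** Gluon 2 attaches sub-eikonally to line 1 and eikonally to a line $j$. The two time orders have the same real kernel $k_j$ [4]. (For type 2 there is also a piece odd in the time order. It multiplies a scalar operator whose two-body matrix element is independent of the target helicity by parity.)

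Inserting the term $T_2\cdot T_i$ of $\mathcal O_2$ gives the color factor

$$
X_{ij}=-if^{acd}\big(T_j^cT_i^aT_1^d+T_1^cT_i^aT_j^d\big).
$$

This vanishes when $1,i,j$ are distinct. For $j\neq1$ we have $X_{jj}=X_{1j}=-X_{j1}=-N_cT_1\cdot T_j$, and $X_{11}=-N_cC_1$. Hence

$$
\sum_{i,j}k_jA_{2i}X_{ij}=N_c\sum_{j\ne1}T_1\!\cdot\!T_j\,(k_1-k_j)(A_{21}+A_{2j}). \tag{10}
$$

**(ii) Eikonal gluon.** Let $\mathbf J^c=\sum_j\mathbf K_jT_j^c$ with $\mathbf K_j=\mathbf x_{2j}/x_{2j}^2$. The real and virtual terms in which gluon 2 does not scatter combine into $-\frac12[\mathbf J^c,[\mathbf J^c,\mathcal O_1]]$. The term in which it scatters contains $-if^{acd}\mathbf J^cT_1^a\mathbf J^d$. Their sum is

$$
-\frac1{C_1}\sum_{j\ne1}T_1\!\cdot\!T_j\,\frac{N_c}2(\mathbf K_1-\mathbf K_j)^2(A_{12}-A_{1j}). \tag{11}
$$

Equation (8) therefore holds at any $N_c$.

**(iii) Polarized quark.** Both vertices lie on line 1. Color conservation gives

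$$
\mathcal O_2=A_{21}-\frac1{C_F}\sum_{j\ne1,2}T_2\!\cdot\!T_j\,(A_{2j}-A_{21}).
$$

Between the two vertices, $T_2^e$ becomes a matrix $L^e$ acting on line 1. For a quark line, $L^e\propto T_1^e$ by covariance. For a gluon line, the $d^{abe}$ terms cancel between quark and antiquark, so again $L^e\propto T_1^e$.

**(iv) Transition.** Parton 2 attaches to line 1 as a quark on one side of the shock wave, and to a line $j$ as a gluon on the other. The operator between the two attachments is $\mathcal O_{12}$.

The quark fields on line 1 belong to the same bilinear operator as in (iii), and the gluon inserts a generator between them. The color factor is $\sum_jk_j\{T_j^e,L^e\}$ with the same $L^e$. It is proportional to $\sum_{j\ne1}(k_j-k_1)T_1\cdot T_j$.

It also follows that the ratio of the transition term to the spectator term of (iii) is the same for quark and gluon lines.

**(v) Evolution of $\mathcal O_{12}$.** There are three contributions.

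- Eikonal gluons give the double commutator $-\frac12C_F(\mathbf K_1-\mathbf K_2)^2\mathcal O_{12}$.
- A transition may move to a softer parton. The two time orders involve a quark and an antiquark, and so have opposite signs. They combine into $[\sum_jk_jT_j^d,\bar\Theta_1t^d\Theta_2]\propto C_F(k_1-k_2)\bar\Theta_1\Theta_2$.
- A distant quark 3 may pass between lines 1 and 2. Its spectator terms $T_3\cdot T_j$ cancel against those of the antiquark passing the other way.

The first two are the large-$N_c$ terms of [5] with $N_c/2\to C_F$, so they still cancel. The third is the color-singlet term of [5], whose derivation made no use of large $N_c$.

This establishes (9) by induction.

### 4.2 A New Version of the Evolution Equations

The coefficients can now be read from the operator equations for a dipole, which hold at any $N_c$. Define $c=2C_F/N_c=1-1/N_c^2$. In a three-parton singlet, (9) gives

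$$
\mathcal O_2=\tfrac12(A_{21}+A_{20})\quad\text{(gluon 2)},\qquad
\mathcal O_2=\frac1c\Big(A_{2g}-\frac{A_{2\bar q}}{N_c^2}\Big)\quad\text{(quark 2)},
$$

where $g$ and $\bar q$ label the other two lines. These multiply the traces ${\rm tr}\,t^at^a=cN_c^2/2$ or ${\rm Tr}\,T^aT^a=cN_c^3$. The type-2 operator couples to color charge, so $G_2^{\rm adj}=(N_c/C_F)G_2$.

The transition term for a gluon line has the color factor $-if^{dac}t^dt^at^c/(N_c^2-1)=1/4$, so it is unchanged from (4). The ratio in (iv) is then $2c$, which fixes the transition term for a quark line. Altogether,

$$
\begin{aligned}
Q={}&Q^{(0)}+\mathcal E[Q]+\frac c2\int_{\rm IR}(Q'+2G_2')\\
&+\int_{\rm UV}\Big\{2c(\hat G+G')+2(\hat G_2+G_2')+\frac{Q'+2G_2'}2-\frac{\hat Q+2\hat G_2+2c\widetilde Q'}{2N_c^2}\Big\},\\
G={}&G^{(0)}+\mathcal E[G]-\frac n4\int_{\rm IR}(Q'+2G_2')\\
&+\int_{\rm UV}\Big\{2(\hat G+G')+\frac2c(\hat G_2+G_2')+\frac{n(Q'+2G_2')}{4cN_c^2}-\frac n{4c}\big(\hat Q+2\hat G_2+2c\widetilde Q'\big)\Big\},\\
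G_2={}&G_2^{(0)}+2\int_{\rm IR}(cG'+2G_2'),\qquad \widetilde Q=\widetilde Q^{(0)}-\int_{\rm IR}(Q'+2G_2').
\end{aligned}\tag{12}
$$

The $\widetilde Q'$ term in the first equation has the magnitude of the $N_c$-suppressed term discarded in Sec. 5.5 of [1]. The expression printed there has the opposite sign. Our sign follows from (iv), and it is also required by the known two-loop $\Delta P_{qq}$.

Equations (12) simplify in terms of the vectors

$$
F=\begin{pmatrix}\Delta\Sigma\\ \Delta G\end{pmatrix},\qquad
\Gamma=\frac1{\alpha_s\pi^2}\begin{pmatrix}-N_f(Q+2G_2)\\ 4N_c(cG+2G_2)\end{pmatrix}.
$$

Using $\mathcal E[G_2]=\int_{\rm UV}(G_2'-\hat G_2)$, we find

$$
\boxed{\begin{aligned}
\Gamma&=\Gamma^{(0)}(r,\eta)+\int_{\rm UV+IR}\!M_0\Gamma'+\int_{\rm UV}\!M_8\big(\hat\Gamma-\Gamma'-4G_0F'\big)+\mathcal E[\Gamma],\\
F&=F^{(0)}(r)+\int_{\rm IR}\Gamma',
\end{aligned}} \tag{13}
$$

where

$$
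M_0=\begin{pmatrix}c/2&-n\\ c&4\end{pmatrix},\qquad
M_8=\begin{pmatrix}-1/(2N_c^2)&-n/2\\ 1&2\end{pmatrix},\qquad
G_0=\begin{pmatrix}c/2&0\\0&1\end{pmatrix}. \tag{14}
$$

These are the matrices of [6,8] divided by $N_c$, and we have kept their names.

## 5. Solution

We allow any smooth inhomogeneous terms that, with their derivatives, grow at most exponentially. The operator $\mathcal E$ generates jumps in $r$ with positive rates and does not increase the supremum of an amplitude. The other kernels are bounded. The solution therefore grows at most exponentially, and its Laplace transform in $\tau$ exists for large ${\rm Re}\,\omega$. We denote the transform by a subscript $\omega$.

### 5.1 Dependence on the Dipole Size

Let $w=\partial_r\Gamma$ at fixed $\eta$ and $\tau$. The $M_0$ term of (13) is independent of $r$. At the lower UV limit, where $r'=r$, the only nonzero term of the remaining integrand is $-4M_8G_0F$. Differentiating (13) in $r$ and $\tau$, and regarding $w$ as a function of $(r,u,\tau)$, gives

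$$
(\partial_\tau-\partial_u)w=M_8\,y-u\,w,\qquad y\equiv4G_0F+\int_0^u du'\,w . \tag{15}
$$

The initial value is $w_0(u)=(\partial_r\Gamma^{(0)})(r,r+u)$. Since $w=\partial_uy$, the Laplace transform of (15) is an inhomogeneous Hermite equation,

$$
\partial_u^2y_\omega-(u+\omega)\,\partial_uy_\omega+M_8\,y_\omega=-w_0 . \tag{16}
$$

Put $v=u+\omega$. The homogeneous solution that does not grow like $e^{v^2/2}$ is

$$
Y(v)=e^{v^2/4}D_{M_8}(v).
$$

The parabolic cylinder function $D_p$ is entire in $p$, so it is defined for a matrix index. Equation (16) is equivalent to

$$
\partial_u\Big[e^{-v^2/2}\big(Y\partial_uy_\omega-(\partial_vY)\,y_\omega\big)\Big]=-e^{-v^2/2}\,Yw_0 . \tag{17}
$$

Integrating from $u=0$ to infinity, we obtain

$$
w_\omega\big|_{u=0}=4f_8\,G_0F_\omega+J_\omega,\qquad f_8(\omega)=Y(\omega)^{-1}\partial_\omega Y(\omega), \tag{18}
$$

$$
J_\omega(r)=Y(\omega)^{-1}\int_0^\infty du\,e^{-\omega u-u^2/2}\,Y(\omega+u)\,w_0(u).
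$$

### 5.2 The Ordinary Amplitudes

Let $H(r,\tau)=\Gamma(r;r+\tau,\tau)$ and $X=\int_0^rdr'\,H$. The UV interval at $\tau'=\tau$ is empty when $u=0$. Equation (13) thus gives

$$
(\partial_\tau-\partial_r)H=M_0X-w\big|_{u=0},\qquad F_\omega=\frac{F^{(0)}+X_\omega}{\omega}. \tag{19}
$$

Inserting (18) leaves an equation with constant coefficients,

$$
(\partial_r^2-\omega\partial_r+M)X_\omega=-S_\omega, \tag{20}
$$

where

$$
M=M_0-\frac4\omega f_8G_0,\qquad S_\omega(r)=\Gamma^{(0)}(r,r)-\frac4\omega f_8G_0F^{(0)}(r)-J_\omega(r).
$$

The operator in (20) factorizes as $(\partial_r-\gamma^+)(\partial_r-\gamma^-)$, with

$$
\gamma^\pm=\tfrac12\Big[\omega\pm\sqrt{\omega^2-4M(\omega)}\Big]. \tag{21}
$$

At large $\omega$ we have $\gamma^+\simeq\omega$, so the growth bound excludes $e^{\gamma^+r}$. The other boundary condition is $X_\omega(0)=0$.

### 5.3 Summary of the Solution and Small-$x$ Asymptotics

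For any $N_c$ and $N_f$, the solution is

$$
\boxed{\begin{aligned}
X_\omega(r)&=\int_0^rdr_1\int_0^\infty dr_2\;e^{\gamma^-(r-r_1)}e^{-\gamma^+r_2}\,S_\omega(r_1+r_2),\\
\begin{pmatrix}\Delta\Sigma\\ \Delta G\end{pmatrix}&=\int\frac{d\omega}{2\pi i}\,e^{\omega\tau}\,\frac{F^{(0)}+X_\omega}\omega,\qquad
H=\int\frac{d\omega}{2\pi i}\,e^{\omega\tau}\,\partial_rX_\omega .
\end{aligned}} \tag{22}
$$

The neighbor amplitudes are $\Gamma=H(\eta-\tau,\tau)-\int_r^{\eta-\tau}dr_1\,w(r_1;\eta,\tau)$, with $w$ obtained by integrating (17).

A parton target corresponds to constant initial conditions with $\Gamma^{(0)}=M_0F^{(0)}$. At large $N_c\&N_f$ these are the conditions of Sec. 5.7 of [1]. They give $S_\omega=MF^{(0)}$, and hence

$$
F_\omega=e^{\gamma^-r}\,F^{(0)}/\omega . \tag{23}
$$

Thus $\gamma^-$ is the anomalous dimension matrix. Its rightmost branch point $\omega_b$ obeys $\det[\omega_b^2-4M(\omega_b)]=0$, and the distributions grow as $(1/x)^{\omega_b\sqrt{\bar\alpha_s}}$.

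## 6. Comparison to BER and Cross-Checks

### 6.1 Origin of the Disagreement

The Hermite equation and (21) imply

$$
\omega f_8=M_8+\partial_\omega f_8+f_8^2,\qquad \omega\gamma^-=M_0-\frac4\omega f_8G_0+(\gamma^-)^2 . \tag{24}
$$

These are the infrared evolution equations of [6,8]. The corrected dipole evolution therefore has exactly the BER anomalous dimensions and intercepts. For pure glue, $M_8=2$ and $Y=v^2-1$. This gives (2), with $\omega_b^2=(17+\sqrt{97})/2$.

With $\mathcal E_{\rm old}$, the term $-uw$ in (15) is replaced by $-\int_0^udu'\,w$. For constant initial conditions one then has $w_\omega\propto e^{\delta^-u}$, where $\delta^\pm=\frac12\big[\omega\pm\sqrt{\omega^2-4(M_8-1)}\big]$. The only change in (21) is that $f_8$ becomes $f_8^{\rm old}=M_8/\delta^+$. For pure glue this gives (1).

For an eigenvalue $p$ of $M_8$, the two functions are

$$
\begin{aligned}
f_8&=\frac p\omega+\frac{p(p-1)}{\omega^3}+\frac{p(p-1)(2p-3)}{\omega^5}+\dots,\\
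f_8^{\rm old}&=\frac p\omega+\frac{p(p-1)}{\omega^3}+\frac{p(p-1)(2p-2)}{\omega^5}+\dots
\end{aligned}\tag{25}
$$

Restoring the coupling, we write $\gamma^-=\sum_k\bar\alpha_s^kK_k/\omega^{2k-1}$. Then $K_1=M_0$ and

$$
\begin{aligned}
K_2&=M_0^2-4M_8G_0,\\
K_3&=\{M_0,K_2\}-4M_8(M_8-1)G_0,\\
K_4&=\{M_0,K_3\}+K_2^2-4M_8(M_8-1)(2M_8-3)G_0 .
\end{aligned}\tag{26}
$$

The missing region first matters at four loops, where it adds

$$
K_4-K_4^{\rm old}=4M_8(M_8-1)G_0\;\xrightarrow{\ \text{large }N_c\&N_f\ }\;\begin{pmatrix}-n&-2n\\2&8-2n\end{pmatrix}. \tag{27}
$$

These are precisely the four discrepancies listed in Sec. 5.7 of [1], including $504-496=8$.

### 6.2 A Four-Loop Test

At finite $N_c$ the correction can be tested against fixed-order QCD. In the difference of $\Delta q+\Delta\bar q$ between two flavors the gluon terms cancel, and each matrix in (14) is replaced by its $qq$ entry. This combination evolves with $\Delta P^+_{\rm ns}=P^-_{\rm ns}$.

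Write $\Delta P=\sum_k(\alpha_s/4\pi)^{k}\Delta P^{(k-1)}$, so that $K_k$ contributes $(2N_c)^kK_k\ln^{2k-2}x/(2k-2)!$ to $\Delta P^{(k-1)}$. With $C_A=N_c$ and $d=C_A-2C_F$, Eq. (26) gives

$$
\Delta P^{(3)+}_{\rm ns}\simeq\frac{\ln^6x}{45}\big(5C_F^4+28C_F^3d+32C_F^2d^2+12C_Fd^3\big). \tag{28}
$$

This equals the exact four-loop coefficient of [11], as given in Eq. (3.16) of [12], where its agreement with [7,8] was noted.

Using $\mathcal E_{\rm old}$ in (13) would give $(5,20,22,9)$ in place of $(5,28,32,12)$. The four-loop calculation therefore selects (8). It tests the same term of (25) that separates 504 from 496.

## 7. Connecting to DGLAP in the $\overline{\rm MS}$ Scheme

### 7.1 Evolution in $4+2\epsilon$ Dimensions

In this Section the logarithms are not rescaled by $\sqrt{\bar\alpha_s}$. In its logarithmic region each emission depends on one transverse size $x_\perp$. By dimensional analysis, its weight in $4+2\epsilon$ dimensions is

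$$
a(r')=\bar\alpha_s\,(\mu^2x_\perp^2)^{-\epsilon}\propto e^{\epsilon r'}.
$$

For $\epsilon>0$ we can remove the infrared cutoff and let $r'$ run down to $-\infty$.

The leading terms are selected by the counting $a\sim\omega^2\sim\epsilon^2$, which mass factorization preserves. All other effects of the continuation are of relative order $\epsilon$. These include the $O(\epsilon)$ terms of the kernels, the finite $\gamma_5$ renormalization they induce, and coupling renormalization, which enters through $a/\epsilon$.

For a parton target, the transform of (15) becomes

$$
(\Omega-\partial_u)w_\omega=M_8\,y_\omega,
$$

$$
\Omega=\omega+\int_0^u du'\,a(r+u'),\qquad y_\omega=4a(r)G_0F_\omega+\int_0^udu'\,a(r+u')\,w_\omega .
$$

We set $w_\omega=\phi\big(a(r+u),\Omega\big)\,y_\omega$ and use $\partial_ua=\epsilon a$, $\partial_u\Omega=a$ and $\partial_uy_\omega=aw_\omega$. This gives

$$
(\omega-\epsilon a\partial_a)\,\phi=M_8+a\,\partial_\omega\phi+a\,\phi^2 . \tag{29}
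$$

Equations (19) become $\partial_rF_\omega=aH_\omega/\omega$ and $(\omega-\partial_r)H_\omega=(\omega M_0-4a\phi G_0)F_\omega$. Setting $H_\omega=\omega\chi F_\omega$, we find

$$
(\omega-\epsilon a\partial_a)\,\chi=M_0-\frac{4a}\omega\,\phi\,G_0+a\,\chi^2,\qquad \partial_rF_\omega=a\chi F_\omega . \tag{30}
$$

Both equations have unique power-series solutions in $a$. The first gives

$$
\phi=\frac{M_8}\omega+a\,\frac{M_8(M_8-1)}{\omega^2(\omega-\epsilon)}+\dots
$$

Writing $a\chi=\sum_ka^k\gamma_k(\epsilon)$, the second gives

$$
\gamma_1=\frac{M_0}\omega,\quad \gamma_2=\frac{K_2}{\omega^2(\omega-\epsilon)},\quad \gamma_3=\frac{K_3}{\omega^3(\omega-\epsilon)(\omega-2\epsilon)},\quad \gamma_4(0)=\frac{K_4}{\omega^7}. \tag{31}
$$

### 7.2 Minimal Subtraction

Mass factorization writes $F_\omega=R(a,\epsilon)\bar F_\omega$, where $R=1+\sum_ka^kR_k(\epsilon)$ is finite at $\epsilon=0$. The scheme is minimal when $\partial_r\bar F_\omega=\bar\gamma\,\bar F_\omega$ with $\bar\gamma=\sum_ka^k\bar\gamma_k$ independent of $\epsilon$, since the corrections to $\bar F_\omega$ are then pure poles.

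Substitution in (30) gives $a\chi R-R\bar\gamma=\epsilon a\partial_aR$. Its unique solution is

$$
\boxed{\;W_k=\gamma_k+\sum_{j=1}^{k-1}\big(\gamma_jR_{k-j}-R_{k-j}\bar\gamma_j\big),\qquad \bar\gamma_k=W_k(0),\qquad R_k=\frac{W_k(\epsilon)-W_k(0)}{k\epsilon}.\;} \tag{32}
$$

Equations (29), (30) and (32) determine the $\overline{\rm MS}$ double logarithms to all orders. The first steps give

$$
R_1=0,\qquad R_2=\frac{K_2}{2\omega^3(\omega-\epsilon)},\qquad R_3(0)=\frac{K_3+\frac16[M_0,K_2]}{\omega^6}.
$$

With $\bar\gamma_k=\bar K_k/\omega^{2k-1}$, the first two orders are unchanged, while

$$
\bar K_3=K_3+\tfrac12[M_0,K_2],\qquad \bar K_4=K_4+[M_0,K_3]+\tfrac16\big[M_0,[M_0,K_2]\big]. \tag{33}
$$

The commutators vanish in the non-singlet and pure-glue cases, so (2) and (28) already hold in $\overline{\rm MS}$. In the singlet case they are

$$
\begin{aligned}
N_c^3[M_0,K_2]&=4C_F(C_A-C_F)\,\sigma,\\
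N_c^4[M_0,K_3]&=(C_A-C_F)\big(8C_F^2+10C_FC_A+4C_A^2-2C_AN_f\big)\,\sigma,
\end{aligned}
\qquad \sigma=\begin{pmatrix}0&N_f\\2C_F&0\end{pmatrix}.
$$

### 7.3 Cross-Checks at Three Loops

Equation (33) gives $\Delta P^{(2)}_{ij}\simeq\frac13b_{ij}\ln^4x$, with

$$
\begin{aligned}
b_{qq}&=-10C_F^3+12C_F^2C_A-3C_FC_A^2-N_f(8C_F^2+6C_FC_A),\\
b_{qG}&=-N_f(15C_A^2+4C_FC_A-4C_FN_f),\\
b_{Gq}&=2C_F(15C_A^2+8C_FC_A-4C_F^2-4C_FN_f),\\
b_{GG}&=56C_A^3+N_f(2C_A^2-24C_FC_A-4C_F^2).
\end{aligned}\tag{34}
$$

For QCD, the pure-singlet, $qG$, $Gq$ and $GG$ coefficients of $\ln^4x$ are

$$
-\tfrac{344}{27}N_f,\qquad -\tfrac{151}3N_f+\tfrac{16}9N_f^2,\qquad \tfrac{11512}{81}-\tfrac{128}{27}N_f,\qquad 504-\tfrac{766}{27}N_f .
$$

All agree with [9]. At large $N_c\&N_f$, the commutator turns the common off-diagonal factor $35-4n$ of [1,8] into the correct $34-4n$ and $36-4n$.

The four-loop result also uses the $O(\epsilon)$ part of $\gamma_3$, which can be tested separately. Including the parton-model term, the dipole formula for $g_1$ in [1] is proportional to the quark component of $F+\int_{\rm UV}\Gamma'$. The Laplace transform of this is $(1-\partial_r/\omega)^{-1}F_\omega$. The $\overline{\rm MS}$ coefficient functions are therefore the top row of $(1-\gamma^-/\omega)^{-1}R(\bar\alpha_s,0)$.

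In the non-singlet case the third-order term is $\bar\alpha_s^3\big(K_1^3+\frac52K_1K_2+2K_3\big)/\omega^6$. For QCD this is $-\frac{536}{405}(\alpha_s/4\pi)^3\ln^5x$. It agrees with the $N_f$-independent leading logarithm of the three-loop $F_3$ coefficient function [17], which the non-singlet $g_1$ shares.

### 7.4 Four-Loop Predictions

At four loops, (26) and (33) give $\Delta P^{(3)}_{ij}\simeq\frac1{45}e_{ij}\ln^6x$, with

$$
\boxed{\begin{aligned}
e_{qq}={}&-19C_F^4+44C_F^3C_A-40C_F^2C_A^2+12C_FC_A^3\\
&-N_fC_F\big(74C_A^2+\tfrac{140}3C_FC_A-\tfrac{14}3C_F^2\big)+20N_f^2C_F^2,\\
e_{qG}={}&-N_f\big(124C_A^3+\tfrac{152}3C_FC_A^2+\tfrac23C_F^2C_A-\tfrac{19}3C_F^3\big)\\
&-N_f^2\big(6C_A^2-56C_FC_A-20C_F^2\big),\\
e_{Gq}={}&C_F\big(264C_A^3+\tfrac{376}3C_FC_A^2-\tfrac{20}3C_F^2C_A-\tfrac{134}3C_F^3\big)\\
&+N_fC_F\big(4C_A^2-104C_FC_A-40C_F^2\big),\\
e_{GG}={}&504C_A^4+N_f\big(20C_A^3-288C_FC_A^2-\tfrac{184}3C_F^2C_A+\tfrac{10}3C_F^3\big)+20N_f^2C_F^2 .
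\end{aligned}} \tag{35}
$$

For $N_c=3$ this is

$$
\Delta P^{(3)}\simeq\ln^6x\begin{pmatrix}
\frac{3632}{3645}-\frac{91192}{3645}N_f+\frac{64}{81}N_f^2&-\frac{319508}{3645}N_f+\frac{370}{81}N_f^2\\[4pt]
\frac{2750944}{10935}-\frac{3248}{243}N_f&\frac{4536}5-\frac{262052}{3645}N_f+\frac{64}{81}N_f^2
\end{pmatrix}. \tag{36}
$$

Equation (35) satisfies the supersymmetric relation $e_{qq}+e_{Gq}=e_{qG}+e_{GG}$ at $C_A=C_F=N_f$.

The double commutator in (33) has diagonal entries. For $N_f\ne0$, all four $\overline{\rm MS}$ coefficients therefore differ from the four-loop expansion of BER. At three loops only the off-diagonal ones did.

## 8. Conclusions

The disagreement between the shock-wave and BER resummations comes from one integration limit. An eikonal gluon bounds the lifetime of later emissions but not their longitudinal momentum. With this limit corrected, the linear helicity evolution takes the closed form (13) at any $N_c$ and $N_f$. Its solution (22) has the BER anomalous dimensions and intercept.

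The same equations in $4+2\epsilon$ dimensions fix the leading small-$x$ logarithms in the $\overline{\rm MS}$ scheme to all orders. They reproduce the three-loop singlet matrix, the three-loop non-singlet coefficient function and the four-loop non-singlet splitting function. To our knowledge no fixed-order polarized singlet result is yet available at four loops, so (35) is a prediction.

Our derivation holds in the DLA for a dilute target. It does not cover saturation, single logarithms or running coupling. The small-$x$ equations for orbital angular momentum [10] are built on the same formalism and should be re-examined for region (7).
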